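\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Num}{N}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\barEff}{\overline{\operatorname{Eff}}}
\newcommand{\cO}{\mathcal O}

\title[Non-polyhedrality for blown-up symmetric products]
{A short proof of non-polyhedrality for the blown-up symmetric product of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be any smooth projective curve of positive genus and let $p,q\in C$ be points whose difference is non-torsion. We show that blowing up $C^{(2)}$ at $p\oplus q$ gives a surface whose pseudo-effective cone is not polyhedral. This contains the theorem of Laface and Ugaglia on very general curves. The proof consists in restricting one divisor to the two coordinate curves through $p\oplus q$.
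\end{abstract}

\maketitle

\section*{Introduction}

A single blow-up can destroy the polyhedrality of the pseudo-effective cone of a surface. Castravet, Laface, Tevelev and Ugaglia~\cite{CLTU} found toric surfaces where this happens. Laface and Ugaglia~\cite[Theorem~1]{LU} then showed that it happens for the second symmetric product $C^{(2)}$ of a very general curve of positive genus, blown up at a very general point. In this note we give a direct proof of their theorem, which needs no generality assumption on the curve.

\begin{introthm}
\label{thm:1}
For every smooth projective curve $C$ of genus $g\geq 1$, the pseudo-effective cone of the blow-up of $C^{(2)}$ at a very general point is not polyhedral.
\end{introthm}

We deduce it from an explicit condition on the point. Here $p\oplus q$ stands for the image of $(p,q)\in C\times C$ in $C^{(2)}$.

\begin{introthm}
\label{thm:2}
Let $C$ be a smooth projective curve of genus $g\geq 1$, and let $p,q\in C$ be such that $q-p$ has infinite order in $\Pic^0(C)$. If $\tilde C^{(2)}$ is the blow-up of $C^{(2)}$ at $p\oplus q$, then $\barEff(\tilde C^{(2)})$ is not polyhedral.
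\end{introthm}

For $g=1$ this follows from the work of Fuentes Garc\'ia~\cite{Ga}, who constructed infinitely many negative curves on $\tilde C^{(2)}$. The case of two conjugate points on a hyperelliptic curve is~\cite[Theorem~2]{LU}. The argument of~\cite{LU} works on the singular quotient of $\tilde C^{(2)}$ by the hyperelliptic involution. It then uses the Picard number of a very general hyperelliptic Jacobian to return to $\tilde C^{(2)}$, and a specialization result for polyhedral cones to reach the very general curve. We need none of these three steps.

As in~\cite[\S 3]{CLTU} and~\cite{LU}, we start from the known fact that, in Picard rank at least three, a polyhedral pseudo-effective cone is generated by negative curves~\cite{Ni}, and we apply it to a curve of square zero. Related criteria appear in~\cite{Ra,FPP}. The choice of a coordinate curve and the role of the class $q-p$ also come from~\cite{LU}. What we add is the use of \emph{both} coordinate curves through $p\oplus q$. Their strict transforms have the same numerical class, of square zero. If the cone were polyhedral, a multiple of this class would be represented by an effective divisor disjoint from both. Its image in $C^{(2)}$ would cut out $mq$ on one coordinate curve and $mp$ on the other, and this forces $q-p$ to be torsion. The link between disjoint, numerically proportional divisors and torsion in $\Pic^0$ is familiar from~\cite{To,Pe,BPS}, although we use no result of those papers.

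Section~\ref{sec:pre} contains two standard facts, with proofs. In Section~\ref{sec:sym} we compare the restrictions of a divisor to two coordinate curves, and in Section~\ref{sec:proof} we derive Theorems~\ref{thm:2} and~\ref{thm:1}.

\section{Preliminaries}
\label{sec:pre}

Varieties are irreducible and defined over an algebraically closed field of any characteristic. A \emph{very general} point is one outside a countable union of proper closed subsets, so for Theorem~\ref{thm:1} we take the field to be uncountable. The symbols $\sim$ and $\equiv$ mean linear and numerical equivalence.

For a smooth projective surface $X$, let $\Num^1(X)_{\mathbb R}$ be the space of real divisors modulo $\equiv$, and let $\rho(X)$ be its dimension. The pseudo-effective cone $\barEff(X)$ is the closed convex cone spanned by the classes of curves. Its dual for the intersection form is the nef cone $\Nef(X)$. Both have non-empty interior, so neither contains a line. A cone is \emph{polyhedral} if it is generated by finitely many real vectors. A \emph{negative curve} is an irreducible curve $\Gamma$ with $\Gamma^2<0$.

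For the first fact see also~\cite{Ni} and~\cite[Proposition~2.3]{CLTU}.

\begin{proposition}
\label{prop:neg}
Let $X$ be a smooth projective surface such that $\rho(X)\geq 3$ and $\barEff(X)$ is polyhedral. Then every curve on $X$ has a positive integer multiple which is numerically equivalent to a sum of negative curves, possibly with repetitions.
\end{proposition}

\begin{proof}
Let $v$ span an extremal ray of $\barEff(X)$. By duality of polyhedral cones, $v^\perp\cap\Nef(X)$ has dimension $\rho(X)-1\geq 2$, so it contains a class $w$ not proportional to $v$. If $v$ were nef, the intersection form would be positive semidefinite on the plane spanned by $v$ and $w$. This is impossible, since by the Hodge index theorem its signature is $(1,\rho(X)-1)$. Hence $v\cdot\Gamma<0$ for some irreducible curve $\Gamma$. As $v$ is pseudo-effective, $\Gamma$ is not nef, that is $\Gamma^2<0$.

Consider the linear form $\lambda(u):=(u\cdot\Gamma)/\Gamma^2$. If $\Gamma$ has coefficient $a$ in an effective divisor $D$, then $D\cdot\Gamma\geq a\Gamma^2$. Thus $\lambda(D)\leq a$, and $D-\lambda(D)\Gamma$ is effective. By linearity and continuity, $v-\lambda(v)[\Gamma]\in\barEff(X)$. Since $\lambda(v)>0$ and $v$ is extremal, $[\Gamma]$ lies on the ray of $v$.

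Therefore $\barEff(X)$ is generated by classes of negative curves. By Carath\'eodory's theorem, the class of any curve is a non-negative combination of linearly independent such classes. The coefficients are then rational, and we clear denominators.
\end{proof}

The second fact combines two classical results. By Matsusaka's theorem, a numerically trivial line bundle on a projective variety has a positive power in $\Pic^0$~\cite[Theorem~9.6.3]{Kl}. By the rigidity lemma, if $U,V,W$ are varieties with $U$ complete, a morphism $U\times V\to W$ which is constant on one slice $U\times\{v\}$ is constant on every such slice~\cite[\S 4]{Mu}.

\begin{proposition}
\label{prop:const}
Let $C$ be a smooth projective curve and let $L$ be a numerically trivial line bundle on $C\times C$. Then there is $n>0$ such that the class of $L^{\otimes n}|_{\{t\}\times C}$ in $\Pic(C)$ does not depend on $t\in C$.
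\end{proposition}

\begin{proof}
Let $P$ be the Picard variety $\Pic^0(C\times C)$ and choose $n>0$ with $L^{\otimes n}\in P$. The Poincar\'e bundle defines a morphism
\[
 C\times P\to\Pic^0(C),\qquad (t,M)\mapsto M|_{\{t\}\times C}.
\]
It is constant on $C\times\{\cO_{C\times C}\}$, hence also on $C\times\{L^{\otimes n}\}$.
\end{proof}

\section{Symmetric product of a curve}
\label{sec:sym}

Let $C$ be a smooth projective curve of genus $g\geq 1$. The surface $C^{(2)}$ is smooth, and the quotient map $\pi\colon C\times C\to C^{(2)}$ is finite of degree two and \'etale off the diagonal. For $p\in C$, the \emph{coordinate curve} $C_p:=\pi(\{p\}\times C)$ satisfies
\begin{equation}
\label{eq:pull}
 \pi^*C_p=(\{p\}\times C)+(C\times\{p\}).
\end{equation}
It follows that all coordinate curves are numerically equivalent, that $C_p^2=1$, and that $C_p$ is smooth at $p\oplus q$ for $q\neq p$.

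\begin{lemma}
\label{lem:rank}
We have $\rho(C^{(2)})\geq 2$.
\end{lemma}

\begin{proof}
Let $\Delta\subseteq C^{(2)}$ be the image of the diagonal. Then $\pi^*\Delta$ is a multiple of the diagonal, whose square is $2-2g\leq 0$. So $[\Delta]$ is a non-zero class with $\Delta^2\leq 0$, and it cannot be proportional to $[C_p]$.
\end{proof}

The next statement is the key step.

\begin{proposition}
\label{prop:tors}
Let $p\neq q$ be points of $C$, and let $D$ be an effective divisor on $C^{(2)}$ with $D\equiv mC_p$ for an integer $m>0$. If the support of $D$ meets $C_p\cup C_q$ only at $p\oplus q$, then $q-p$ is torsion in $\Pic^0(C)$.
\end{proposition}

\begin{proof}
By~\eqref{eq:pull}, the divisor $\pi^*D$ has degree $m$ on each fiber $\{t\}\times C$. It meets $\{p\}\times C$ only at $(p,q)$, and $\{q\}\times C$ only at $(q,p)$. Hence it cuts out $mq$ on the first fiber and $mp$ on the second. Again by~\eqref{eq:pull}, the bundle $\pi^*\cO(C_p)$ restricts to $\cO_C(p)$ on every fiber. So the numerically trivial bundle $L:=\pi^*\cO(D-mC_p)$ satisfies
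\[
 L|_{\{p\}\times C}\simeq\cO_C(mq-mp),
 \qquad
 L|_{\{q\}\times C}\simeq\cO_C.
\]
Proposition~\ref{prop:const} gives $nm(q-p)\sim 0$ for some $n>0$.
\end{proof}

\section{Proof of Theorems~\ref{thm:2} and~\ref{thm:1}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $\beta\colon\tilde C^{(2)}\to C^{(2)}$ be the blow-up, $E$ its exceptional curve, and $A,B$ the strict transforms of $C_p,C_q$. The hypothesis implies $p\neq q$, so both coordinate curves are smooth at $p\oplus q$. Therefore
\[
 A\equiv B\equiv\beta^*C_p-E,
 \qquad
 A^2=A\cdot B=B^2=0.
\]
Suppose that $\barEff(\tilde C^{(2)})$ is polyhedral. Since $\rho(\tilde C^{(2)})\geq 3$ by Lemma~\ref{lem:rank}, Proposition~\ref{prop:neg} gives an integer $m>0$ and a sum of negative curves $N\equiv mA$. Neither $A$ nor $B$ is negative, so neither is a component of $N$. As $N\cdot A=N\cdot B=0$, the support of $N$ is disjoint from $A\cup B$. Thus $D:=\beta_*N\equiv mC_p$ is an effective divisor whose support meets $C_p\cup C_q$ only at $p\oplus q$. By Proposition~\ref{prop:tors} the class of $q-p$ is torsion, a contradiction.
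\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
For $n>0$ consider the closed subset
\[
 Z_n:=\{(p,q)\in C\times C \mid n(q-p)\sim 0\}.
\]
For fixed $p$, the map $C\to\Pic^0(C)$, $q\mapsto[q-p]$, is injective because $g\geq 1$. Since the $n$-torsion subgroup of $\Pic^0(C)$ is finite, $Z_n\neq C\times C$. Hence each $\pi(Z_n)$ is a proper closed subset of $C^{(2)}$, and Theorem~\ref{thm:2} applies at every point outside their union.
\end{proof}

\begin{remark}
The normal bundle of $A\simeq C$ is $\cO_C(p-q)$. For conjugate points on a hyperelliptic curve this is, up to sign, the non-torsion class used in~\cite{LU}. Since $\tilde C^{(2)}$ is irregular, the relation $N\equiv mA$ does not determine $\cO_A(N)$, even up to torsion, so restricting to $A$ alone gives no contradiction. In~\cite{LU} this difficulty disappears on the quotient surface, which is regular. Here it is removed by the curve $B$: an element of $\Pic^0$ has the same restriction to both curves, and so it cancels.
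\end{remark}

\begin{remark}
The hypothesis on $q-p$ in Theorem~\ref{thm:2} cannot be dropped. For $g=1$ and $p\neq q$, the cone is polyhedral whenever $q-p$ is torsion~\cite[\S 4]{LU}. Our argument does not decide whether $\tilde C^{(2)}$ carries infinitely many negative curves when $g\geq 2$, a question raised in~\cite[\S 3]{LU}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BPS}
F.~A. Bogomolov, A.~Pirutka and A.~M. Silberstein,
\emph{Families of disjoint divisors on varieties},
Eur. J. Math. \textbf{2} (2016), 917--928.

\bibitem{CLTU}
A.-M. Castravet, A.~Laface, J.~Tevelev and L.~Ugaglia,
\emph{Blown-up toric surfaces with non-polyhedral effective cone},
J. Reine Angew. Math. \textbf{800} (2023), 1--44.

\bibitem{FPP}
F.~Fallucca, R.~Pignatelli and F.~Polizzi,
\emph{The Picard number of fibred Mori dream surfaces},
arXiv:2608.29485 (2026).

\bibitem{Ga}
L.~Fuentes Garc\'ia,
\emph{Seshadri constants on ruled surfaces: the rational and the elliptic cases},
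Manuscripta Math. \textbf{119} (2006), 483--505.

\bibitem{Kl}
S.~L. Kleiman,
\emph{The Picard scheme},
in: Fundamental algebraic geometry, Math. Surveys Monogr. \textbf{123},
Amer. Math. Soc., 2005, 235--321.

\bibitem{LU}
A.~Laface and L.~Ugaglia,
\emph{Effective cone of the blowup of the symmetric product of a curve},
Proc. Amer. Math. Soc. Ser. B \textbf{11} (2024), 229--242.
Numbering as in arXiv:2210.11829.

\bibitem{Mu}
D.~Mumford,
\emph{Abelian varieties},
Oxford University Press, 1970.

\bibitem{Ni}
V.~V. Nikulin,
\emph{A remark on algebraic surfaces with polyhedral Mori cone},
Nagoya Math. J. \textbf{157} (2000), 73--92.

\bibitem{Pe}
J.~V. Pereira,
\emph{Fibrations, divisors and transcendental leaves},
J. Algebraic Geom. \textbf{15} (2006), 87--110.

\bibitem{Ra}
A.~Rabindranath,
\emph{Some surfaces with non-polyhedral nef cones},
arXiv:1502.06061 (2015).

\bibitem{To}
B.~Totaro,
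\emph{The topology of smooth divisors and the arithmetic of abelian varieties},
Michigan Math. J. \textbf{48} (2000), 611--624.

\end{thebibliography}

\end{document}
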